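\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\setlist[enumerate]{label=\textup{(\roman*)},topsep=3pt,itemsep=1pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\dist}{\mathsf d}
\newcommand{\dY}{\mathsf d_Y}
\newcommand{\dC}{\mathsf d_{\widehat Y}}
\newcommand{\meas}{\mathfrak m}
\newcommand{\setR}{\mathbb R}
\newcommand{\di}{\,\mathrm d}
\newcommand{\dm}{\,\mathrm d\mathfrak m}
\newcommand{\dd}{\mathrm d}
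\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ks}{\mathsf{KS}^{1,2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp potential estimates for maps from
$\RCD(K,N)$ spaces to $\CAT(\kappa)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Wang bounded the gradient of a Sobolev map from an $\RCD(K,N)$ space into a $\CAT(0)$ space by a dyadic sum of square roots of energy gaps. We replace these terms by the smaller numbers $\beta_j$, the normalized $L^1$ distances from the map to the class of harmonic maps. We replace their sum by $\sum_j\beta_j^2/(\beta_j+\eps)$ for any $\eps\ge0$, at the cost of an error $\eps g$ with $g$ exponentially integrable. The map need only be integrable. The case $\eps=0$ gives a strictly stronger Lipschitz criterion and a Riesz potential estimate. Optimizing in $\eps$ gives an $L^p$ estimate that is sharp uniformly in $p$. The resulting condition is necessary and sufficient for $W^{1,p}$ regularity when $1<p<\infty$, whereas no size condition on the $\beta_j$ characterizes Lipschitz maps. The main theorems extend to regular balls of $\CAT(\kappa)$ spaces.
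\end{abstract}

\noindent\textbf{Keywords.}
Harmonic approximation; $\RCD$ spaces; $\CAT(\kappa)$ targets; Lipschitz regularity; potential estimates; square functions.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
58E20, 53C23, 46E35, 42B25.

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

The gradient estimate of Eells--Sampson \cite{ES} for harmonic maps rests on a lower Ricci bound for the source and on nonpositive curvature of the target. Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS} proved Lipschitz regularity for singular targets, and Zhang--Zhu \cite{ZZ} allowed Alexandrov sources. For $\RCD(K,N)$ sources and $\CAT(0)$ targets, the variational theory is due to Gigli--Tyulenev \cite{GT}. Gigli \cite{Gi} and Mondino--Semola \cite{MS} then proved the Lipschitz estimate, together with a Bochner inequality of the type found in \cite{ZZZ}. More recently, Gennaioli \cite{Ge}, building on \cite{GGZZ}, treated regular balls of $\CAT(\kappa)$ spaces, and Han--Zhang--Zhu \cite{HZZ} treated the heat flow.

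Han--Wang \cite{HW} asked how far a map can be from harmonic and still be Lipschitz. Let $h_B$ be the harmonic replacement of a finite-energy map $u$ in a ball $B$, and put
\[
 \delta_u(B)=\Bigl(\frac{E(u;B)-E(h_B;B)}{\meas(B)}\Bigr)^{1/2},
 \qquad
 \mathcal P_Ru(x)=\sum_{j\ge0}\delta_u(B_{2^{-j}R}(x)).
\]
Their main theorem \cite[Theorem~1.2]{HW} states that
\begin{equation}\label{eq:HW}
 |\dd u|(x)\le C\bigl[\mathcal E_{2R}(u;o)+\mathcal P_Ru(x)\bigr]
 \qquad\text{for a.e. }x\in B_R(o),
\end{equation}
where $\mathcal E_{2R}(u;o)$ is the quadratic mean of $|\dd u|_{\HS}$ over $B_{2R}(o)$.

The scalar theory suggests that \eqref{eq:HW} loses information in two ways. First, gradients of solutions of elliptic equations are controlled by the Riesz potential of the data \cite{DM}; see \cite{Ji,CJKS} for related estimates on metric measure spaces. The energy gap is too large to give this bound. Second, on average the errors at different scales add up in $\ell^2$ rather than in $\ell^1$. This underlies the theorem of Dorronsoro \cite{Do}, its recent version for real-valued $W^{1,2}$ functions on $\RCD$ spaces by Hyde \cite{Hy}, and the exponential inequality of Chang--Wilson--Wolff \cite{CWW}. These square function results rely on linear structure, which a $\CAT(0)$ target lacks. We prove a single estimate that removes both losses.

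\subsection{Main results}

Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space with $1<N<\infty$ and $\operatorname{supp}\meas=X$. The target $(Y,\dY)$ is a complete $\CAT(0)$ space unless stated otherwise. We fix $o\in X$ and $R>0$ with $X\setminus B_{16R}(o)\ne\varnothing$, and put $r_j=2^{-j}R$ and $K_-=\max\{-K,0\}$. Constants $c,C>0$ depend only on $N$ and on an upper bound for $K_-R^2$.

\begin{definition}[Harmonic approximation potentials]
Let $u\in L^1(B_{2R}(o),Y)$. For $B=B_r(x)\subset B_{2R}(o)$, set
\[
 \Theta_u(B):=\frac1r\inf_{y\in Y}\fint_B\dY(u,y)\dm,
 \qquad
 \beta_u(B):=\frac1r\inf_h\fint_B\dY(u,h)\dm,
\]
where $h$ ranges over all maps that are harmonic in a neighborhood of $\overline B$. For $x\in B_R(o)$ and $\eps>0$, write $\beta_j(x):=\beta_u(B_{r_j}(x))$ and
\[
 \cA_\eps u:=\sum_{j\ge1}\frac{\beta_j^2}{\beta_j+\eps},
 \qquad
 \cA_0u:=\sum_{j\ge1}\beta_j,
 \qquad
 \cS u:=\Bigl(\sum_{j\ge1}\beta_j^2\Bigr)^{1/2}.
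\]
\end{definition}

Since $u$ is not assumed to have a gradient, we estimate its sharp maximal function. We use the notation
\[
 u^\sharp(x):=\sup_{0<r\le R}\Theta_u(B_r(x)),
 \qquad
 \Theta:=\Theta_u(B_{2R}(o)).
\]

\begin{theorem}\label{thm:main}
Let $u\in L^1(B_{2R}(o),Y)$. For every $\eps\ge0$ there is a Borel function $g_\eps:B_R(o)\to[0,\infty]$, with $g_0=0$ and $\fint_{B_R(o)}e^{g_\eps}\dm\le2$, such that
\begin{equation}\label{eq:main}
 u^\sharp(x)\le C\bigl[\Theta+\cA_\eps u(x)+\eps g_\eps(x)\bigr]
 \qquad\text{for every }x\in B_R(o).
\end{equation}
In particular, if $\cA_0u\in L^\infty(B_R(o))$, then $u$ has a representative on $B_R(o)$ with Lipschitz constant at most $C[\Theta+\|\cA_0u\|_\infty]$.
\end{theorem}

If $u$ has finite energy, then, as recalled in Section~\ref{sec:sobolev},
\begin{equation}\label{eq:compare}
 |\dd u|\le Cu^\sharp\ \text{ a.e.},\qquad
 \Theta\le C\mathcal E_{2R}(u;o),\qquad
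 \cA_0u\le C\mathcal P_Ru.
\end{equation}
Also, $2R\Theta$ is at most the essential oscillation of $u$. Hence the case $\eps=0$ contains every assertion of \cite[Theorem~1.2]{HW}. It is strictly stronger: there is a function with $\cA_0u$ bounded and $\mathcal P_Ru=\infty$ at every point. For $\eps>0$, the potential $\cA_\eps u$ is finite as soon as $(\beta_j)\in\ell^2$.

We say that a finite-energy map $u$ on an open set $U$ has \emph{tension at most $\mu$}, where $\mu$ is a nonnegative Radon measure, if
\[
 E(u;U)\le E(v;U)+\int_U\phi\di\mu
 \qquad\text{whenever }\dY(u,v)\le\phi\text{ a.e. and }\phi\in\Lip_c(U).
\]

\begin{corollary}\label{cor:riesz}
If $u$ has tension at most $\mu$ in $B_{2R}(o)$, then for every $x\in B_R(o)$,
\[
 u^\sharp(x)\le C\Bigl[\Theta+\int_0^R\frac{\mu(B_r(x))}{\meas(B_r(x))}\di r\Bigr].
\]
\end{corollary}

On $\setR^n$ this is the classical Riesz potential bound. By comparison, \cite[Proposition~3.4]{HW} needs $\mu=f\meas$ and involves $L^q$ means of $f$ with $q>\max\{1,2N/(N+2)\}$.

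The function $g_\eps$ has $L^p$ norm of order at most $p$. This suggests setting
\[
 \cK_pu(x):=\inf_{\eps>0}\bigl[\cA_\eps u(x)+p\eps\bigr],
 \qquad 1\le p<\infty.
\]
This is a form of the interpolation norm between $\ell^1$ and $\ell^2$ that governs Rademacher sums \cite{Mo,Hi}. Since $t^2/(t+\eps)\le t^q\eps^{1-q}$ for $1\le q\le2$, we have
\begin{equation}\label{eq:Kq}
 \cK_pu\le2p^{1-1/q}\Bigl(\sum_j\beta_j^q\Bigr)^{1/q}\quad(1\le q\le2),
 \qquad\text{in particular}\quad \cK_pu\le2\sqrt p\,\cS u.
\end{equation}
Write $\|f\|_{p,r}:=(\fint_{B_r(o)}|f|^p\dm)^{1/p}$.

\begin{theorem}\label{thm:Lp}
Let $u\in L^1(B_{2R}(o),Y)$ and $1\le p<\infty$.
\begin{enumerate}
\item $\|u^\sharp\|_{p,R/2}\le C[\Theta+\|\cK_pu\|_{p,R}]$, with $C$ independent of $p$.
\item $\|\cS u\|_{p,R/2}\le C_p[\Theta+\|u^\sharp\|_{p,R}]$, with $C_p$ depending also on $p$.
\item The subsets $\{u^\sharp<\infty\}$ and $\{\cS u<\infty\}$ of $B_R(o)$ agree up to a null set.
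\end{enumerate}
Consequently, for $1<p<\infty$, we have $u\in W^{1,p}_{\loc}(B_R(o),Y)$ if and only if $\cS u\in L^p_{\loc}(B_R(o))$.
\end{theorem}

For $Y=\setR$ and $p=2$, a global form of the last assertion, with quadratic means in the definition of $\beta_u$, is due to Hyde \cite{Hy}.

Proposition~\ref{prop:sharp} shows that the two sides of (i) are comparable for lacunary series, uniformly in $p\ge2$ and in the coefficients. It also shows that the characterization cannot extend to $p=\infty$. There are a Lipschitz map $v$ and a non-Lipschitz map $u$ with $\beta_u(B)\le\beta_v(B)$ for all balls of radius at most $R$. So no condition that is preserved when the $\beta$-numbers decrease can characterize Lipschitz maps.

Finally, the target may have a positive upper curvature bound.

\begin{theorem}\label{thm:cat}
Theorems~\ref{thm:main} and~\ref{thm:Lp} remain true if $Y$ is a closed ball of radius $\rho<\pi/(2\sqrt\kappa)$ in a complete $\CAT(\kappa)$ space, $\kappa>0$. The constants then depend also on $\rho\sqrt\kappa$.
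\end{theorem}

\subsection{Strategy of the proof}

To each dyadic cube $Q$ we attach a harmonic map $h_Q$ that approximates $u$ with normalized error $b_Q$. We then follow the local supremum $M_Q$ of $|\dd h_Q|$ through the scales.

The basic tool is a gluing inequality. If $h$ is harmonic and $\theta$ is a cutoff, then moving a map $v$ towards $h$ by the fraction $\sin^2\theta$ increases its energy by at most $\int|\nabla\theta|^2\dY(v,h)^2\dm$. This cost is quadratic in the distance and contains no derivative of $v$ or $h$. We glue the maps $h_Q$ along a tree of cubes, from coarse to fine, in the spirit of Jones \cite{Jo}. The resulting map has energy gap at most $C\sum b_Q^2\meas(Q)$.

The comparison of operator norms from \cite{HW} turns this gap into an $L^2$ bound for gradients. The Bochner inequality, truncated at the level reached at an earlier scale, turns the $L^2$ bound into a bound for $M_Q$. Truncation at successive levels goes back to De Giorgi and, for potential estimates, to \cite{KM}. Here it replaces the Green function averages of \cite{HW}.

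The outcome is that $M_Q$ obeys a one-sided maximal inequality of Kolmogorov type, as if it were a martingale with increments $b_Q$. A stopping-time argument, modeled on exponential martingale inequalities \cite{Fr,CWW}, gives Theorem~\ref{thm:main}. Good-$\lambda$ inequalities \cite{BG} give Theorem~\ref{thm:Lp}, and passing to the cone over $Y$ gives Theorem~\ref{thm:cat}.

\section{Preliminaries}

As in \cite{HW}, a ball is \emph{admissible} if it lies in $B_{2R}(o)$ and has radius at most $R$. Maps are Borel and essentially separably valued.

\subsection{Geometric analysis on RCD spaces}\label{sec:rcd}

The space $X$ is proper and geodesic, and its spheres are null sets. It supports a local $(1,1)$-Poincar\'e inequality \cite{Ra}, and $\meas(B_s(x))\ge c(s/r)^N\meas(B_r(x))$ for $s\le r\le8R$.

For $w\in W^{1,2}_{\loc}$, we write $\Delta w\ge-\mu$ if $\int\langle\nabla w,\nabla\phi\rangle\dm\le\int\phi\di\mu$ for all nonnegative $\phi\in\Lip_c$. When $\mu=f\meas$ with $f\ge0$, this property passes from $w$ to $w_+$. If $w\ge0$ and $\Delta w\ge0$ in $B_r(x)$, with $r\le R$, then \cite[Chapter~8]{BB}
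\begin{equation}\label{eq:mvi}
 \esssup_{B_{r/2}(x)}w\le C\fint_{B_r(x)}w\dm.
\end{equation}
The same holds on the $\RCD(-K_-,N+1)$ space $X\times\setR$.

On an admissible ball $B$ of radius $r$, let $\zeta_B\in W^{1,2}_0(B)$ solve $-\Delta\zeta_B=1$. The Sobolev inequality \cite[Proposition~2.1]{HW} and Stampacchia's truncation give $0\le\zeta_B\le Cr^2$. Testing with functions in $\Lip_c(B)$ that approximate $\zeta_B$ and obey the same bounds, we obtain
\begin{equation}\label{eq:torsion}
 w\in W^{1,2}_0(B),\quad\Delta w\ge-\mu
 \quad\Longrightarrow\quad
 \int_Bw\dm\le Cr^2\mu(B).
\end{equation}

Put $\ell_k=r_{4k+5}$ for $k\ge0$. By \cite[Theorem~2.2]{HK}, there are nested Borel partitions of $\overline{B_{2R}(o)}$ into \emph{cubes} of generations $k=0,1,\dots$. We keep only the cubes of generation $0$ that meet $B_R(o)$, and their descendants. Such a cube $Q$ of generation $k$ has a center $z_Q$ with
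\[
 \tfrac13B_Q\subset Q\subset2B_Q,
 \qquad\text{where }tB_Q:=B_{t\ell_k}(z_Q).
\]
Cubes carry their generation as a label, and $P\prec Q$ means that $P$ is a strict descendant of $Q$. The parent of $P$ is denoted by $P^+$. The balls $8B_Q$ are admissible and have bounded overlap within each generation. Moreover, $8B_P\Subset3B_Q$ whenever $P\prec Q$.

We also use the good-$\lambda$ principle. Suppose that $f_1,f_2\ge0$ on a set of finite measure, that $a,p\ge1$, and that
\begin{equation}\label{eq:goodlambda}
 \meas\{f_1>a\lambda\}\le\meas\{f_2\ge\lambda\}+(2a)^{-p}\meas\{f_1>\lambda\}
 \qquad\text{for all }\lambda>0.
\end{equation}
Then $\|f_1\|_{L^p}\le2a\|f_2\|_{L^p}$. To see this, integrate against $p\lambda^{p-1}$ over $(0,T)$, absorb the last term, and let $T\to\infty$.

\subsection{Sobolev maps and harmonic replacements}\label{sec:sobolev}

We follow \cite{GT}, with the normalization of \cite[Theorem~2.3]{HW}. Let $n\le N$ be the essential dimension of $X$. For $v$ in the Korevaar--Schoen space $\ks(U,Y)$,
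\begin{equation}\label{eq:density}
 \frac{n+2}{r^2}\fint_{B_r(x)}\dY(v(x),v(x'))^2\dm(x')\longrightarrow|\dd v|_{\HS}^2(x)
 \qquad(r\downarrow0)
\end{equation}
almost everywhere and in $L^1_{\loc}(U)$. The energy is $E(v;U)=\frac12\int_U|\dd v|_{\HS}^2\dm$. The minimal weak upper gradient $|\dd v|$ satisfies $|\dd v|\le|\dd v|_{\HS}\le\sqrt N|\dd v|$, and both equal $|\nabla v|$ when $Y=\setR$.

Two maps have the same boundary values on $U$ if their distance belongs to $W^{1,2}_0(U)$. A map in $\ks(U,Y)$ is \emph{harmonic} if it minimizes the energy for its own boundary values on every open $V\Subset U$.

\begin{proposition}\label{prop:known}
Let $B=B_r(x)$ be admissible.
\begin{enumerate}
\item A harmonic map $h$ on $B$ is locally Lipschitz, $|\dd h|^2\in W^{1,2}_{\loc}(B)$, and
\[
 \Delta|\dd h|^2\ge-2K_-|\dd h|^2\meas,
 \qquad
 \esssup_{B_{r/2}(x)}|\dd h|\le\frac Cr\inf_{y\in Y}\Bigl(\fint_B\dY(h,y)^2\dm\Bigr)^{1/2}.
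\]
\item For $v\in\ks(B,Y)$ there is a unique energy minimizer $h$ with the boundary values of $v$. It is harmonic, and
\[
 \int_B\bigl||\dd v|-|\dd h|\bigr|^2\dm+\frac1{r^2}\int_B\dY(v,h)^2\dm
 \le C\bigl[E(v;B)-E(h;B)\bigr].
\]
\end{enumerate}
\end{proposition}

Part (i) is due to \cite{Gi,MS}; see \cite[Proposition~2.5]{HW}. In (ii), existence and uniqueness are \cite[Theorem~6.4]{GT}, and the inequality is \cite[Propositions~3.1 and~3.4]{HW}. In particular, $\beta_v(B_{r/2}(x))\le C\delta_v(B_r(x))$, which gives the last bound in \eqref{eq:compare}.

Constant maps are harmonic, so $\beta_u\le\Theta_u$. If $B_s(x')\subset B_r(x)$ and $s\le r$, restriction gives
\begin{equation}\label{eq:restrict}
 \beta_u(B_s(x'))\le C(r/s)^{N+1}\beta_u(B_r(x)),
\end{equation}
and likewise for $\Theta_u$. Since spheres are null, $\Theta_u(B_r(x))$ is continuous in $x$ and $\beta_u(B_r(x))$ is upper semicontinuous in $x$. All our potentials are therefore Borel.

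We recall some standard properties of $u^\sharp$; see \cite[Chapters~8--10]{HKST}. If $u^\sharp(x)<\infty$, telescoping over dyadic radii produces a point $\widetilde u(x)\in Y$ with
\begin{equation}\label{eq:precise}
 \fint_{B_r(x)}\dY(u,\widetilde u(x))\dm\le Cr\,u^\sharp(x)\qquad(0<r\le R).
\end{equation}
Thus $\widetilde u=u$ almost everywhere on $\{u^\sharp<\infty\}$, and
\begin{equation}\label{eq:hajlasz}
 \dY(\widetilde u(x),\widetilde u(x'))\le C\dist(x,x')\bigl[u^\sharp(x)+u^\sharp(x')\bigr]
 \qquad\text{if }\dist(x,x')\le R/2.
\end{equation}
The same bound holds for all $x,x'\in B_R(o)$ once $\Theta$ is added in the bracket. For Sobolev maps, \eqref{eq:hajlasz} gives $|\dd u|\le Cu^\sharp$ almost everywhere. The Poincar\'e inequality for metric-valued maps on a geodesic space gives $\Theta_u(B)\le C\fint_B|\dd u|\dm$. This proves the rest of \eqref{eq:compare}. Together with the maximal theorem, these facts show that for $1<p<\infty$, $u\in W^{1,p}_{\loc}$ if and only if $u^\sharp\in L^p_{\loc}$.

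\section{Proof of Theorem~\ref{thm:main}}
\subsection{Gluing and comparison of harmonic maps}

We write $[y,y']_t$, $0\le t\le1$, for the geodesic from $y$ to $y'$. The next lemma uses the symmetric pair of competitors of Korevaar--Schoen \cite{KS}.

\begin{lemma}\label{lem:pair}
Let $B$ be admissible, let $v,h\in\ks(B,Y)$ with $h$ harmonic, and put $w=\dY(v,h)$. Let $\psi\in W^{1,2}(B)$ have compact support in $B$ and satisfy $0\le\psi\le w$. Denote by $v_\psi(x)$ the point at distance $\psi(x)$ from $v(x)$ on the geodesic from $v(x)$ to $h(x)$. Then $v_\psi\in\ks(B,Y)$ and
\[
 E(v_\psi;B)\le E(v;B)-\int_B\langle\nabla\psi,\nabla(w-\psi)\rangle\dm.
\]
\end{lemma}

\begin{proof}
Let $(y_s)$ and $(y'_t)$ be geodesics in $Y$ of lengths $a$ and $b$, parametrized on $[0,1]$. Put $d_{ij}=\dY(y_i,y'_j)$ and $\sigma=s(1-t)+t(1-s)$. Apply the $\CAT(0)$ inequality along both geodesics, once with parameters $(s,t)$ and once with $(1-s,1-t)$. Adding the results gives
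\begin{multline*}
 \dY(y_s,y'_t)^2+\dY(y_{1-s},y'_{1-t})^2\\
 \le(1-\sigma)(d_{00}^2+d_{11}^2)+\sigma(d_{01}^2+d_{10}^2)-2s(1-s)a^2-2t(1-t)b^2.
\end{multline*}
Reshetnyak's inequality \cite[Proposition~2.4]{St} says that $d_{01}^2+d_{10}^2\le d_{00}^2+d_{11}^2+2ab$. Hence the right-hand side is at most
\[
 d_{00}^2+d_{11}^2-2(sa-tb)\bigl((1-s)a-(1-t)b\bigr).
\]
Define $h_\psi$ by exchanging the roles of $v$ and $h$, and put $\chi=w-\psi$. For $x,x'\in B$ we have shown that
\begin{multline*}
 \dY(v_\psi(x),v_\psi(x'))^2+\dY(h_\psi(x),h_\psi(x'))^2\\
 \le\dY(v(x),v(x'))^2+\dY(h(x),h(x'))^2-2(\psi(x)-\psi(x'))(\chi(x)-\chi(x')).
\end{multline*}
The last term is the sum of the squared increments of $\psi$ and $\chi$, minus the squared increment of $w$. So $v_\psi$ and $h_\psi$ have finite energy, and \eqref{eq:density} yields
\[
 E(v_\psi;B)+E(h_\psi;B)\le E(v;B)+E(h;B)-\int_B\langle\nabla\psi,\nabla\chi\rangle\dm.
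\]
Finally, $E(h_\psi;B)\ge E(h;B)$ because $h$ is harmonic.
\end{proof}

\begin{corollary}\label{cor:glue}
Let $B,v,h,w$ be as in Lemma~\ref{lem:pair}.
\begin{enumerate}
\item For $\theta\in\Lip_c(B)$,
$\ E([v,h]_{\sin^2\theta};B)\le E(v;B)+\int_B|\nabla\theta|^2w^2\dm$.
\item If $v$ has tension at most $\mu$, then $\Delta w\ge-\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\psi=w\sin^2\theta$. The chain rule gives
\[
 -\langle\nabla\psi,\nabla(w-\psi)\rangle
 =w^2|\nabla\theta|^2-\bigl|\tfrac12\sin(2\theta)\nabla w+w\cos(2\theta)\nabla\theta\bigr|^2.
\]
For (ii), let $0\le\phi\in\Lip_c(B)$ and $t>0$, and take $\psi=\min\{w,t\phi\}$. Then
\[
 t\int_{\{w>t\phi\}}\langle\nabla\phi,\nabla w-t\nabla\phi\rangle\dm
 \le E(v;B)-E(v_\psi;B)\le t\int\phi\di\mu.
\]
Divide by $t$ and let $t\downarrow0$, recalling that $\nabla w=0$ almost everywhere on $\{w=0\}$.
\end{proof}

In particular, the distance between two harmonic maps is subharmonic. Let $h$ be harmonic on an admissible ball $B_r(x)$. Applying \eqref{eq:mvi} to $\dY(h,y)$, and Proposition~\ref{prop:known}(i) on smaller balls, we obtain
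\begin{equation}\label{eq:grad}
 \esssup_{B_{r/2}(x)}|\dd h|\le C\,\Theta_h(B_r(x)).
\end{equation}
The constant in \eqref{eq:grad} prevents iteration. In the following version, the coefficient of the leading term is close to one.

\begin{lemma}\label{lem:trunc}
Let $h$ be harmonic on an admissible ball $B_{2r}(x)$, and let $M\ge0$. Then
\[
 \esssup_{B_r(x)}|\dd h|\le e^{K_-r^2}M+CI,
 \qquad I:=\Bigl(\fint_{B_{2r}(x)}(|\dd h|-M)_+^2\dm\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
As in \cite{HW}, put $\omega(z)=\cosh(\sqrt{2K_-}\,z)$. By Proposition~\ref{prop:known}(i), $\omega(z)|\dd h|^2$ is subharmonic on $B_{2r}(x)\times\setR$. Hence so is $W=(\omega(z)|\dd h|^2-\omega(r)M^2)_+$. For $|z|<r$,
\[
 W\le\omega(r)\bigl[(|\dd h|-M)_+^2+2M(|\dd h|-M)_+\bigr].
\]
Apply \eqref{eq:mvi} to $W$ on the balls of radius $r$ centered on $B_r(x)\times\{0\}$. Almost everywhere on $B_r(x)$, this gives
\[
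 |\dd h|^2\le\omega(r)\bigl[M^2+C(I^2+2MI)\bigr]\le\omega(r)(M+CI)^2.
\]
It remains to note that $1\le\omega(r)\le e^{K_-r^2}$.
\end{proof}

\subsection{The iteration estimate}\label{sec:iteration}

We may assume $\Theta>0$, since otherwise $u$ is constant. For a cube $Q$ of generation $k$, put
\[
 b_Q:=8\beta_u(8B_Q)+2^{-k}\Theta.
\]
Choose $h_Q$, harmonic near $\overline{8B_Q}$, with $\fint_{8B_Q}\dY(u,h_Q)\dm\le\ell_kb_Q$. Set
\[
 M_Q:=\gamma_k\esssup_{3B_Q}|\dd h_Q|,
 \qquad
 \gamma_k:=\exp\Bigl(-9K_-\sum_{i=1}^k\ell_i^2\Bigr)\in[c,1].
\]
For $x\in Q$ we also write $b_k(x)=b_Q$ and $M_k(x)=M_Q$.

\begin{proposition}\label{prop:tree}
Let $Q_0$ be a cube and $s>0$. Let $\mathcal L$ be a family of cubes $P\prec Q_0$ with $M_P\ge M_{Q_0}+s$. Let $\mathcal T$ consist of the cubes $Q$ with $P\preceq Q\preceq Q_0$ for some $P\in\mathcal L$. Then
\[
 \meas\Bigl(\bigcup_{P\in\mathcal L}P\Bigr)\le\frac C{s^2}\sum_{Q\in\mathcal T}b_Q^2\,\meas(Q).
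\]
\end{proposition}

\begin{proof}
We may assume that $\mathcal L$ is finite and nonempty. By the Vitali covering lemma and doubling, we may also assume that the balls $20B_P$, $P\in\mathcal L$, are disjoint. Both reductions only make $\mathcal T$ smaller.

\smallskip\noindent\emph{Construction of a competitor.}
List $\mathcal T$ as $Q_0,Q_1,\dots,Q_m$, with nondecreasing generations. If $Q_i$ has generation $k$, choose $\theta_i\in\Lip_c(7B_{Q_i})$ with $\theta_i=\pi/2$ on $6B_{Q_i}$ and $|\nabla\theta_i|\le\pi/\ell_k$. On $D=3B_{Q_0}$, define
\[
 v_0=h_{Q_0},\qquad
 v_i=[v_{i-1},h_{Q_i}]_{\sin^2\theta_i}\quad(1\le i\le m),
\]
with $v_i=v_{i-1}$ outside $7B_{Q_i}$. Put $v=v_m$.

\smallskip\noindent\emph{The energy of $v$.}
Let $i\ge1$, let $Q_i$ have generation $k$, and let $x\in7B_{Q_i}$. Denote by $\mathcal N_k(x)$ the set of $Q\in\mathcal T$ of generation $k-1$ or $k$ with $x\in7B_Q$. For such a cube, $B_{\ell_k}(x)\subset8B_Q\cap8B_{Q_i}$. The function $\dY(h_Q,h_{Q_i})$ is continuous and subharmonic there, so \eqref{eq:mvi} gives
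\[
 \dY(h_Q(x),h_{Q_i}(x))
 \le C\fint_{B_{\ell_k}(x)}\bigl[\dY(h_Q,u)+\dY(u,h_{Q_i})\bigr]\dm
 \le C\ell_k(b_Q+b_{Q_i}).
\]
Right after the step belonging to the parent $Q_i^+$, the value of the map at $x$ is $h_{Q_i^+}(x)$, because $x\in3B_{Q_i^+}$. From then until step $i$, this value moves only along geodesics towards points $h_Q(x)$ with $Q\in\mathcal N_k(x)$. Balls in $Y$ are convex, and therefore
\[
 \dY(v_{i-1}(x),h_{Q_i}(x))^2\le C\ell_k^2\sum_{Q\in\mathcal N_k(x)}b_Q^2.
\]
Insert this in Corollary~\ref{cor:glue}(i) and sum over $i$. Bounded overlap within each generation gives
\[
 E(v;D)-E(h_{Q_0};D)\le C\sum_{Q\in\mathcal T}b_Q^2\,\meas(Q).
\]
Since $v=h_{Q_0}$ outside a compact subset of $D$, the map $h_{Q_0}$ is the harmonic replacement of $v$ in $D$. By Proposition~\ref{prop:known}(ii),
\begin{equation}\label{eq:treeL2}
 \int_D\bigl||\dd v|-|\dd h_{Q_0}|\bigr|^2\dm\le C\sum_{Q\in\mathcal T}b_Q^2\,\meas(Q).
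\end{equation}

\smallskip\noindent\emph{Conclusion.}
Let $P\in\mathcal L$ have generation $k$. A cube $Q$ listed after $P$ has generation at least $k$, so it contains some $P'\in\mathcal L\setminus\{P\}$. Then $7B_Q\subset B_{9\ell_k}(z_{P'})$, and this ball misses $6B_P$ because $z_{P'}\notin20B_P$. Hence $v=h_P$ on $6B_P$.

Apply Lemma~\ref{lem:trunc} to $h_P$, with $r=3\ell_k$ and $M=\esssup_D|\dd h_{Q_0}|$, and multiply by $\gamma_k$. Since $\gamma_ke^{9K_-\ell_k^2}M=\gamma_{k-1}M\le M_{Q_0}$, we get
\[
 s^2\meas(P)\le C\int_{6B_P}\bigl||\dd v|-|\dd h_{Q_0}|\bigr|^2\dm.
\]
Sum over the disjoint balls $6B_P\subset D$ and use \eqref{eq:treeL2}.
\end{proof}

Taking $\mathcal L=\{P\}$ and $Q_0=P^+$, and using doubling, we obtain the one-step bound
\begin{equation}\label{eq:step}
 M_P\le M_{P^+}+C(b_P+b_{P^+}).
\end{equation}

Put $H_\eps(t)=t^2/(t+\eps)$ and $H_0(t)=t$. On $[0,\infty)$, the function $H_\eps$ is increasing, convex and $1$-Lipschitz. It satisfies
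\begin{equation}\label{eq:H}
 t\le H_\eps(t)+\eps,
 \qquad H_\eps(at+t')\le a^2H_\eps(t)+t'\qquad(a\ge1,\ t,t'\ge0).
\end{equation}
Define $V_\eps(x):=\sum_{k\ge0}H_\eps(b_k(x))$.

\begin{proposition}\label{prop:iteration}
Let $\eps>0$ and let $Q_*$ be a cube of generation $k_*$. There is a Borel function $g:Q_*\to[0,\infty]$ such that $\meas\{g\ge t\}\le2^{-t}\meas(Q_*)$ for all $t\ge0$, and
\[
 \sup_{k\ge k_*}M_k\le M_{Q_*}+C\bigl[V_\eps+\eps(1+g)\bigr]\qquad\text{on }Q_*.
\]
\end{proposition}

\begin{proof}
Let $A\ge1$ be a constant to be fixed. The \emph{successors} of a cube $Q$ are the maximal cubes $P\prec Q$ for which
\[
 \sum_{P\preceq Q'\preceq Q}b_{Q'}^2>\eps^2
 \qquad\text{or}\qquad
 M_P>M_Q+A\eps.
\]
A successor has type I if the first condition holds, and type II otherwise.

Apply Proposition~\ref{prop:tree} to the type II successors of $Q$. The associated family $\mathcal T$ satisfies $\sum_{Q'\in\mathcal T}b_{Q'}^2\mathbf 1_{Q'}\le\eps^2\mathbf 1_Q$. Hence these successors have total measure at most $CA^{-2}\meas(Q)$. We fix $A$ so that this is at most $\meas(Q)/4$.

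Let $\mathcal G$ consist of $Q_*$ and its iterated successors. Define $\nu:\mathcal G\to\mathbb Z$ by $\nu(Q_*)=0$ and, for a successor $P$ of $Q$, by $\nu(P)=\nu(Q)-1$ for type I and $\nu(P)=\nu(Q)+1$ for type II. Summing over the successors of $Q$,
\[
 \sum_P2^{\nu(P)}\meas(P)\le\bigl(\tfrac12+2\cdot\tfrac14\bigr)2^{\nu(Q)}\meas(Q)=2^{\nu(Q)}\meas(Q).
\]
By induction, the sum of $2^{\nu(P)}\meas(P)$ over any disjoint subfamily of $\mathcal G$ is at most $\meas(Q_*)$. Put
\[
 g(x)=\sup\{\nu(P):x\in P\in\mathcal G\}.
\]
Considering the maximal cubes of $\mathcal G$ with $\nu\ge t$, we get $\meas\{g\ge t\}\le2^{-t}\meas(Q_*)$.

Fix $x\in Q_*$, and let $Q_*=P_0\succ P_1\succ\cdots$ be the finite or infinite sequence of cubes of $\mathcal G$ containing $x$. Suppose that $P_i$ has type I. Then
\[
 \sum_{P_i\preceq Q\preceq P_{i-1}}H_\eps(b_Q)\ge\frac\eps2.
\]
Indeed, either some $b_Q$ in this sum is at least $\eps$, or $H_\eps(b_Q)\ge b_Q^2/(2\eps)$ for every term. Each cube occurs in at most two such sums, so there are at most $4V_\eps(x)/\eps$ steps of type I. Among the first $i$ steps, those of type II outnumber those of type I by at most $g(x)$. Thus every index in the sequence satisfies
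\begin{equation}\label{eq:count}
 i\le8V_\eps(x)/\eps+g(x).
\end{equation}
By maximality, $M_{P_i^+}\le M_{P_{i-1}}+A\eps$. Together with \eqref{eq:step} and \eqref{eq:H}, this gives
\[
 M_{P_i}\le M_{P_{i-1}}+C\bigl[\eps+H_\eps(b_{P_i})+H_\eps(b_{P_i^+})\bigr].
\]
Summing, we obtain $M_{P_i}\le M_{Q_*}+C[i\eps+V_\eps(x)]$. Finally, if $x\in Q\preceq Q_*$ and $i$ is the last index with $Q\preceq P_i$, then $M_Q\le M_{P_i}+A\eps$. The assertion now follows from \eqref{eq:count}.
\end{proof}

\subsection{Proof of the potential estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in B_R(o)$, and let $Q$ be the cube of generation $k$ containing $x$. Then $8B_Q\subset B_{r_{4k+1}}(x)$. By \eqref{eq:restrict} and \eqref{eq:H},
\begin{equation}\label{eq:bV}
 b_k(x)\le C\beta_{4k+1}(x)+2^{-k}\Theta,
 \qquad
 V_\eps(x)\le C\cA_\eps u(x)+2\Theta.
\end{equation}
Moreover $b_0\le C\Theta$, and so $M_0\le C\Theta$ by \eqref{eq:grad}.

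If $\ell_{k+1}<r\le\ell_k$, then $B_r(x)\subset3B_Q$. The local Sobolev-to-Lipschitz property \cite[Lemma~2.6]{HW}, applied along geodesics from $x$, gives $\dY(h_Q,h_Q(x))\le CrM_Q$ on $B_r(x)$. Hence $\Theta_u(B_r(x))\le C(M_Q+b_Q)$. For $\ell_0<r\le R$ we have $\Theta_u(B_r(x))\le C\Theta$. Therefore
\begin{equation}\label{eq:sharpM}
 u^\sharp\le C\Bigl[\Theta+\sup_kM_k+\sup_kb_k\Bigr],
 \qquad
 \sup_kb_k\le V_\eps+\eps.
\end{equation}

For $\eps=0$, summing \eqref{eq:step} gives $\sup_kM_k\le M_0+CV_0$, and \eqref{eq:main} follows. The Lipschitz bound is then a consequence of \eqref{eq:hajlasz} and the completeness of $Y$.

For $\eps>0$, apply Proposition~\ref{prop:iteration} on each cube of generation $0$. This gives \eqref{eq:main} with $1+g$ in place of $g_\eps$, where $\fint_{B_R(o)}e^{(1+g)/2}\dm\le C$. By Jensen's inequality, $g_\eps=c(1+g)$ satisfies $\fint_{B_R(o)}e^{g_\eps}\dm\le2$ when $c$ is small.
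\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
Let $j\ge1$, and let $h$ be the harmonic replacement of $u$ in $B=B_{r_j}(x)$. Corollary~\ref{cor:glue}(ii) and \eqref{eq:torsion} give $\int_B\dY(u,h)\dm\le Cr_j^2\mu(B)$. Hence
\begin{equation}\label{eq:betamu}
 \beta_{j+1}(x)\le Cr_j\frac{\mu(B)}{\meas(B)}
 \le C\int_{r_j}^{r_{j-1}}\frac{\mu(B_r(x))}{\meas(B_r(x))}\di r.
\end{equation}
Sum over $j$, note that $\beta_1\le C\Theta$, and apply Theorem~\ref{thm:main} with $\eps=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Lp}}

We keep the notation of Section~\ref{sec:iteration}. Throughout this section, $Q_*$ is a cube of generation $0$ that meets $B_{R/2}(o)$. Such cubes cover $B_{R/2}(o)$ and lie in $B_R(o)$.

\subsection{The estimate with a uniform constant}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}\textup{(i)}]
On $Q_*$, put $M^*=\sup_kM_k$ and $F=\inf_{\eps>0}(V_\eps+p\eps)$. By \eqref{eq:bV} and \eqref{eq:sharpM},
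\[
 F\le C(\Theta+\cK_pu),\qquad u^\sharp\le C(\Theta+M^*+F).
\]
Since $M_{Q_*}\le C\Theta$, it suffices to verify \eqref{eq:goodlambda} for $f_1=M^*$ and $f_2=M_{Q_*}+\Lambda F$, with $a,\Lambda\ge1$ independent of $p$.

There is nothing to prove for $\lambda\le M_{Q_*}$. For larger $\lambda$, the set $\{M^*>\lambda\}$ is the disjoint union of the maximal cubes $P\prec Q_*$ with $M_P>\lambda$. Put $\eps=\lambda/(\Lambda p)\le\lambda$, and let $g$ be given by Proposition~\ref{prop:iteration} on such a cube $P$.

Let $x\in P$ satisfy $f_2(x)<\lambda$. Then $V_{\eps'}(x)+p\eps'<\lambda/\Lambda$ for some $\eps'>0$. This forces $\eps'<\eps$, and so $V_\eps(x)\le V_{\eps'}(x)\le\lambda$. By \eqref{eq:step} and \eqref{eq:H},
\[
 M_P\le\lambda+C(V_\eps(x)+2\eps)\le C\lambda.
\]
If in addition $g(x)<\Lambda p$, Proposition~\ref{prop:iteration} gives $M^*(x)\le a\lambda$, with $a\ge1$ independent of both $\Lambda$ and $p$. The set $\{g\ge\Lambda p\}$ has measure at most $2^{-\Lambda p}\meas(P)$. Summing over $P$ and choosing $\Lambda=\log_2(2a)$, we obtain \eqref{eq:goodlambda}.
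\end{proof}

\subsection{Two auxiliary lemmas}

The first lemma is a $\CAT(0)$ counterpart of a scalar estimate in \cite{Hy}. The use of successive harmonic replacements comes from quantitative differentiation \cite{Ch}.

\begin{lemma}\label{lem:carleson}
Let $B=B_r(z)$ be admissible and $v\in\ks(B,Y)$. Then
\[
 \int_{B_{r/2}(z)}\sum_{r_j\le r/16}\beta_v(B_{r_j}(x))^2\dm(x)\le CE(v;B).
\]
\end{lemma}

\begin{proof}
It suffices to treat finitely many indices $j$. For each of them, take a maximal $r_j$-separated subset of $B_{r/2}(z)$ and the balls of radius $3r_j$ centered on it. List all these balls as $D_1,D_2,\dots$, with nondecreasing radii. Put $v_0=v$, and obtain $v_i$ from $v_{i-1}$ by harmonic replacement in $D_i$.

Let $W_j$ be the sum of $\dY(v_i,v_{i-1})$ over the balls of radius $3r_j$. Let $G_j$ be the total decrease of energy in these steps. Then $\sum_jG_j\le E(v;B)$. Proposition~\ref{prop:known}(ii) and bounded overlap give $\|W_j\|_{L^2}\le Cr_jG_j^{1/2}$.

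For $x\in B_{r/2}(z)$, the closure of $B_{r_j}(x)$ lies in some $D_i$ of radius $3r_j$. The map $v_i$ is harmonic in $D_i$, and $\dY(v,v_i)\le\sum_{l\ge j}W_l$. Hence
\[
 \beta_v(B_{r_j}(x))\le\frac1{r_j}\sum_{l\ge j}\fint_{B_{r_j}(x)}W_l\dm.
\]
By doubling, the $L^2(B_{r/2}(z))$ norm of the right-hand side is at most $C\sum_{l\ge j}2^{j-l}G_l^{1/2}$. Young's inequality for sequences completes the proof.
\end{proof}

\begin{lemma}\label{lem:truncation}
Let $B=B_r(z)$ be admissible with $r\le R/2$. If $u^\sharp\le\lambda$ on a Borel set $F\subset B_{r/2}(z)\cap B_R(o)$, then
\[
 \int_F\sum_{r_j\le r}\beta_j^2\dm\le C\lambda^2\meas(B).
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is compact and nonempty. Since $\beta_j\le\lambda$ on $F$, we need only consider $r_j\le r/16$.

By \eqref{eq:hajlasz}, $\widetilde u|_F$ is $C\lambda$-Lipschitz. A Lipschitz map from a subset of a doubling space into a complete $\CAT(0)$ space extends to the whole space, and its Lipschitz constant grows by a factor controlled by the doubling constant \cite{LS}. Let $v:B\to Y$ be such an extension. By \eqref{eq:precise},
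\begin{equation}\label{eq:uv}
 \fint_{B_s(x)}\dY(u,v)\dm\le C\lambda s\qquad(x\in F,\ s\le r/2),
\end{equation}
and $u=v$ almost everywhere on $F$.

Put $\varrho=\dist(\cdot,F)$, and fix $x\in F$ and $s\le r/16$. Choose disjoint balls $D_i=B_{\varrho(x_i)/5}(x_i)$, with $x_i\in B_s(x)\setminus F$, such that the balls $5D_i$ cover $B_s(x)\setminus F$. Each $5D_i$ lies in a ball of radius $2\varrho(x_i)$ centered on $F$. So \eqref{eq:uv} gives $\int_{5D_i}\dY(u,v)\dm\le C\lambda\int_{D_i}\varrho\dm$. Since $D_i\subset B_{2s}(x)$, summation yields
\[
 \beta_u(B_s(x))\le\beta_v(B_s(x))+C\lambda\fint_{B_{2s}(x)}\frac\varrho s\dm.
\]
Take $s=r_j$, square, sum over $j$, and integrate over $F$. The first term contributes at most $C\lambda^2\meas(B)$ by Lemma~\ref{lem:carleson}. By Jensen's inequality, Fubini's theorem and doubling, the second contributes at most
\[
 C\lambda^2\int_B\sum_{j:\,2r_j>\varrho}\frac{\varrho^2}{r_j^2}\dm\le C\lambda^2\meas(B).\qedhere
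\]
\end{proof}

\subsection{The converse estimate}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:Lp}]
On $Q_*$, put $S=(\sum_kb_k^2)^{1/2}$ and $T=\Theta+u^\sharp$. By \eqref{eq:restrict}, we have $\beta_j\le Cb_k$ for $4k+5\le j\le4k+8$, and $\beta_j\le C\Theta$ for $j\le4$. Thus $\cS u\le C(\Theta+S)$.

Let $P\preceq Q_*$ have generation $k_0$. Lemma~\ref{lem:truncation} on $4B_P$, together with \eqref{eq:bV} and $b_{k_0}\le CT$, gives
\begin{equation}\label{eq:localS}
 \int_{P\cap\{T\le t\}}\sum_{k\ge k_0}b_k^2\dm\le Ct^2\meas(P)\qquad(t>0).
\end{equation}
The set $\{S>\lambda\}$ is the disjoint union of the maximal cubes $P$ with $\sum_{Q\succeq P}b_Q^2>\lambda^2$. On such a cube, $S^2\le\lambda^2+\sum_{k\ge k_0}b_k^2$. Chebyshev's inequality and \eqref{eq:localS} therefore give
\[
 \meas\{S>2\lambda,\ T\le\eta\lambda\}\le C\eta^2\meas\{S>\lambda\}\qquad(\eta>0).
\]
If $C\eta^2=4^{-p}$, this implies \eqref{eq:goodlambda} with $f_1=S$, $f_2=T/\eta$ and $a=2$. This proves (ii).

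For (iii), note that $\cA_1u\le(\cS u)^2$ and that $g_1<\infty$ almost everywhere. So Theorem~\ref{thm:main} gives $u^\sharp<\infty$ almost everywhere on $\{\cS u<\infty\}$. The reverse inclusion follows from Lemma~\ref{lem:truncation}.

For the last assertion, apply (i), (ii) and \eqref{eq:Kq} around each point of $B_R(o)$, with $R$ replaced by a small $r_j$. The omitted scales contribute bounded terms. Hence $\cS u\in L^p_{\loc}$ if and only if $u^\sharp\in L^p_{\loc}$, and we conclude by Section~\ref{sec:sobolev}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cat}}

By scaling we take $\kappa=1$, and constants may now depend on $\rho$. The ball $Y$ is a complete $\CAT(1)$ space of diameter less than $\pi$. We use two known results about maps into $Y$. First, the Dirichlet problem on an admissible ball has a minimizer \cite[Theorem~1.2]{Sa}. Second, a harmonic map $h$ on an admissible ball $B_r(x)$ is locally Lipschitz, and
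\begin{equation}\label{eq:catlip}
 \esssup_{B_{3r/4}(x)}|\dd h|\le C/r.
\end{equation}
Lipschitz continuity is \cite[Theorem~1.1]{Ge}. Given this, \eqref{eq:catlip} follows from the quantitative bound \cite[Theorem~3.27]{GGZZ} on smaller balls.

\subsection{Passing to the cone}

The Euclidean cone $\widehat Y$ over $Y$ is a complete $\CAT(0)$ space \cite[Theorem~II.3.14]{BH}. Its metric is
\begin{equation}\label{eq:cone}
 \dC((\tau,y),(\tau',y'))^2=(\tau-\tau')^2+4\tau\tau'\sin^2\bigl(\dY(y,y')/2\bigr).
\end{equation}
For a map $v$ into $Y$, put $\widehat v=(1,v)$. The embedding $y\mapsto(1,y)$ is bi-Lipschitz, so $\Theta_{\widehat v}$ and $\Theta_v$ are comparable. Its distortion tends to one at small distances. It therefore preserves approximate metric differentials, and hence $|\dd v|$ and $|\dd v|_{\HS}$ \cite{GT}.

\begin{lemma}\label{lem:cone}
Let $h\in\ks(B,Y)$ be harmonic on an admissible ball $B=B_r(x)$. Then $\widehat h$ has tension at most $|\dd h|_{\HS}^2\meas$, and \eqref{eq:grad} holds for $h$.
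\end{lemma}

\begin{proof}
Let $v\in\ks(B,\widehat Y)$ satisfy $\dC(v,\widehat h)\le\phi\in\Lip_c(B)$. For small $t>0$, write $[\widehat h,v]_t=(\tau_t,h_t)$, so that $\tau_t\ge1-t\phi>0$. By \eqref{eq:cone} and the convexity of the distance in $\widehat Y$,
\[
 |\dd h_t|_{\HS}^2\le(1-t\phi)^{-2}\bigl[(1-t)|\dd h|_{\HS}^2+t|\dd v|_{\HS}^2\bigr].
\]
Integrate, use $E(h;B)\le E(h_t;B)$, and differentiate at $t=0$. This gives
\[
 E(\widehat h;B)\le E(v;B)+\int_B\phi\,|\dd h|_{\HS}^2\dm,
\]
which is the first assertion.

By \eqref{eq:catlip}, the tension of $\widehat h$ in $B_{3r/4}(x)$ is then at most $Cr^{-1}|\dd h|\meas$. On this ball, put $\sigma=3/4-\dist(x,\cdot)/r$ and $L=\esssup\sigma^{N+1}|\dd h|<\infty$. Let $z\in B_{3r/4}(x)$, $0<\eta\le1/2$, and $s=\eta r\sigma(z)$. Apply Corollary~\ref{cor:riesz} to $\widehat h$, with $B_s(z)$ in place of $B_{2R}(o)$. This gives
\[
 \esssup_{B_{s/2}(z)}|\dd h|\le C(r/s)^{N+1}\Theta_h(B)+C\frac sr\esssup_{B_s(z)}|\dd h|.
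\]
On $B_s(z)$ we have $\frac12\le\sigma/\sigma(z)\le\frac32$. Hence $L\le C\eta^{-N-1}\Theta_h(B)+C\eta L$. Choosing $\eta$ small proves \eqref{eq:grad}.
\end{proof}

Fix $x\in B_R(o)$. Write $\Theta_j=\Theta_u(B_{r_j}(x))$, and let $\widehat\beta_j$ denote the $\beta$-numbers at $x$ of $\widehat u$ as a map into $\widehat Y$.

\begin{lemma}\label{lem:transfer}
For $j,l\ge1$,
\[
 \Theta_{j+l}\le C\Theta_j+C_l\beta_j,\qquad
 \widehat\beta_{j+3}\le C(\beta_j+r_j\Theta_j^2),\qquad
 \beta_{j+3}\le C(\widehat\beta_j+r_j\Theta_j^2),
\]
where only $C_l$ depends on $l$.
\end{lemma}

\begin{proof}
All balls are centered at $x$, and $r=r_j$. We may assume $\Theta_j>0$. Let $0<\eta\le\Theta_j$; we let $\eta\downarrow0$ at the end.

Choose a $Y$-valued harmonic map $h$ with $\fint_{B_r}\dY(u,h)\dm\le r(\beta_j+\eta)$. Then $\Theta_h(B_r)\le3\Theta_j$, so $|\dd h|\le C\Theta_j$ on $B_{r/2}$ by Lemma~\ref{lem:cone}. This gives the first inequality. Moreover, $\widehat h$ has tension at most $C\Theta_j^2\meas$ in $B_{r/2}$. As in \eqref{eq:betamu}, $\beta_{\widehat h}(B_{r/4})\le Cr\Theta_j^2$, and the second inequality follows.

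For the third inequality, we may assume that $r\Theta_j$ is smaller than a suitable constant, since always $\beta_{j+3}\le C\Theta_j$. Choose a $\widehat Y$-valued harmonic map $f=(\tau,v)$ with $\fint_{B_r}\dC(\widehat u,f)\dm\le r(\widehat\beta_j+\eta)$. By \eqref{eq:grad}, $|\dd f|\le C\Theta_j$ on $B_{r/2}$. Since $|\tau-1|\le\dC(\widehat u,f)$, it follows that $|\tau-1|\le Cr\Theta_j\le1/2$ on $B_{r/2}$.

On this ball, \eqref{eq:cone} gives $|\dd f|_{\HS}^2=|\nabla\tau|^2+\tau^2|\dd v|_{\HS}^2$. Varying $\tau$, we find $\Delta\tau=\tau|\dd v|_{\HS}^2\meas$, and this density lies between $0$ and $C\Theta_j^2$. Apply \eqref{eq:mvi} to the subharmonic functions $(\pm(\tau-1)-C\Theta_j^2\zeta_{B_{r/2}})_+$. This gives
\[
 a:=\sup_{B_{r/4}}|\tau-1|\le Cr(\widehat\beta_j+\eta+r\Theta_j^2).
\]
Now let $h$ be the $Y$-valued minimizer on $B_{r/4}$ with the boundary values of $v$, and put $w=(\dC(\widehat h,f)-a)_+$. Then $w\le\dY(h,v)$, so $w\in W^{1,2}_0(B_{r/4})$. Lemma~\ref{lem:cone} and Corollary~\ref{cor:glue}(ii) give $\Delta w\ge-|\dd h|_{\HS}^2\meas$. By \eqref{eq:torsion} and minimality,
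\[
 \int_{B_{r/4}}w\dm\le Cr^2E(v;B_{r/4})\le Cr^2\Theta_j^2\meas(B_{r/4}).
\]
Hence $\fint_{B_{r/4}}\dY(u,h)\dm\le Cr(\widehat\beta_j+\eta+r\Theta_j^2)$, which proves the third inequality.
\end{proof}

\subsection{Transfer of the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Put $t_j=\sqrt{r_j}\,\Theta_j$. For a fixed large $l$, Lemma~\ref{lem:transfer} gives $t_{j+l}\le\frac12t_j+C\sqrt{r_j}\,\beta_j$. Since $R\Theta\le\pi$, it follows that
\[
 \sum_{j\ge1}r_j\Theta_j^2\le C\Theta+C\sum_{j\ge1}r_j\beta_j^2.
\]
We have $r_j\beta_j\le\pi$. If $r_j\eps\le1$, then $r_j\beta_j^2=r_j(\beta_j+\eps)H_\eps(\beta_j)\le(\pi+1)H_\eps(\beta_j)$. The remaining terms are at most $\pi^2/r_j$, and their sum is at most $2\pi^2\eps$. The second inequality of Lemma~\ref{lem:transfer} and \eqref{eq:H} now give
\[
 \cA_\eps\widehat u\le C[\Theta+\cA_\eps u+\eps]\quad(\eps\ge0),
 \qquad
 \cK_p\widehat u\le C[\Theta+\cK_pu].
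\]
In the other direction, $r_j\Theta_j^2\le\min\{\pi^2/r_j,\ r_j(u^\sharp)^2\}$, and the sum of these terms is at most $Cu^\sharp$. The third inequality of Lemma~\ref{lem:transfer} therefore gives
\[
 \cS u\le C[\cS\widehat u+u^\sharp].
\]
Since $\widehat u^{\,\sharp}$ is comparable to $u^\sharp$, Theorems~\ref{thm:main} and~\ref{thm:Lp} for $\widehat u$ imply the same statements for $u$. The extra term $\eps$ is absorbed by replacing $g_\eps$ with $c(1+g_\eps)$ for $\eps>0$.
\end{proof}

\section{Sharpness}

Let $X=\setR$, $o=0$ and $R=2\pi$. For a nonzero sequence $a\in\ell^2$ with $a_k\ge0$, put
\[
 u_a(x)=\sum_{k\ge1}a_k4^{-k}\sin(4^kx),
 \qquad
 [a]_p=\inf_{\eps>0}\Bigl[\sum_kH_\eps(a_k)+p\eps\Bigr].
\]

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item For $u=u_a$ and $p\ge2$, both sides of Theorem~\ref{thm:Lp}\textup{(i)} are comparable to $[a]_p$, with constants independent of $a$ and $p$.
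\item There are maps $u,v:\setR\to\ell^2$ such that $v$ is Lipschitz, $u$ is not Lipschitz on $B_{R/2}(o)$, and $\beta_u(B)\le\beta_v(B)$ for every ball of radius at most $R$.
\item There is $u\in C^1(\setR)$ such that $\cA_0u$ is bounded and $\mathcal P_Ru(x)=\infty$ for every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Harmonic maps from an interval to a Hilbert space are affine. Approximating each term of $u_a$ by its tangent line or by zero gives
\begin{equation}\label{eq:lacunary}
 \beta_{u_a}(B_r(x))\le\sum_ka_k\min\{4^kr,(4^kr)^{-1}\},
 \qquad\text{so}\quad
 \beta_j\le C\sum_k2^{-|j-2k|}a_k.
\end{equation}

(i) The convexity of $H_\eps$ and \eqref{eq:H} give $\cA_\eps u\le C\sum_kH_\eps(a_k)$. Also $\Theta\le\sup_ka_k\le[a]_p$. Thus $\Theta+\cK_pu\le C[a]_p$.

For the lower bound, choose $\eps$ with $\sum_kH_\eps(a_k)=p\eps$, and put $c_k=a_k/(a_k+\eps)$. Then $\sum c_k^2\le p$ and $\sum a_kc_k=p\eps\ge[a]_p/2$. Consider the Riesz product $\Pi=\prod_{k\le m}(1+c_k\cos4^kx)$. For normalized measure on $(-\pi,\pi)$, we have $\|\Pi\|_1=1$ and $\|\Pi\|_2^2=\prod_{k\le m}(1+c_k^2/2)\le e^{p/2}$. By interpolation, $\|\Pi\|_{p/(p-1)}\le\|\Pi\|_2^{2/p}\le\sqrt e$. Hence
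\[
 \frac12\sum_{k\le m}a_kc_k=\fint_{-\pi}^{\pi}u'\,\Pi\di x\le\sqrt e\,\|u'\|_{p,R/2}\le C\|u^\sharp\|_{p,R/2}.
\]
Letting $m\to\infty$ proves (i).

(ii) Take $a_k=1/k$ and $u=u_a$, with values in a line of the complex space $\ell^2$. Testing $u'$ against the Riesz products with $c_k=1$ shows that $u'\notin L^\infty(-\pi,\pi)$. The map $v(x)=(a_k4^{-k}e^{i4^kx})_{k\ge1}$ has constant speed $\|a\|_{\ell^2}$.

Given $r\le R$, let $k\ge1$ be the least integer with $4^kr\ge1$, so that $4^kr\le8\pi$. By \eqref{eq:lacunary}, $\beta_u(B_r(x))\le C/k$. On an interval of radius between $1$ and $8\pi$, the mean distance from $e^{it}$ to any affine map is at least an absolute constant. The $k$th coordinate of $v$ therefore gives $\beta_v(B_r(x))\ge c/k$. It remains to multiply $v$ by a constant.

(iii) Let $a_k=i^{-2}$ if $k=2^i$ with $i\ge1$, and $a_k=0$ otherwise. Then $a\in\ell^1$. So $u=u_a$ is of class $C^1$, and $\cA_0u$ is bounded by \eqref{eq:lacunary}.

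Let $B=B_{r_j}(x)$ with $j\ge2$, and let $(u')_B$ be the mean of $u'$ over $B$. Then $2\delta_u(B)^2=\fint_B|u'-(u')_B|^2$. Choose $k=2^i\in[j,2j)$. Integrating term by term,
\[
 \fint_B\bigl(u'(t)-(u')_B\bigr)\cos(4^kt)\di t=\frac{a_k}2+O(4^{-k}/r_j)=\frac{a_k}2+O(2^{-j}).
\]
Hence $\delta_u(B_{r_j}(x))\ge c(\log j)^{-2}$ for all large $j$, and $\mathcal P_Ru(x)=\infty$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, European Mathematical Society, 2011.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{BG} D. L. Burkholder and R. F. Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, \emph{Acta Math.} 124 (1970).

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, Some weighted norm inequalities concerning the Schr\"odinger operators, \emph{Comment. Math. Helv.} 60 (1985).

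\bibitem{Ch} J. Cheeger, Quantitative differentiation: a general formulation, \emph{Comm. Pure Appl. Math.} 65 (2012).

\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela and A. Sikora, Gradient estimates for heat kernels and harmonic functions, \emph{J. Funct. Anal.} 278 (2020).

\bibitem{Do} J. R. Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985).

\bibitem{DM} F. Duzaar and G. Mingione, Gradient estimates via non-linear potentials, \emph{Amer. J. Math.} 133 (2011).

\bibitem{ES} J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds, \emph{Amer. J. Math.} 86 (1964).

\bibitem{Fr} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975).

\bibitem{Ge} L. Gennaioli, Lipschitz continuity of harmonic maps between $\RCD(K,N)$ spaces and $\CAT(\kappa)$ spaces, arXiv:2607.27010.

\bibitem{GGZZ} L. Gennaioli, N. Gigli, H.-C. Zhang and X.-P. Zhu, Comments on the regularity of harmonic maps between singular spaces, 2026 (numbering as cited in \cite{Ge}).

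\bibitem{Gi} N. Gigli, On the regularity of harmonic maps from $\RCD(K,N)$ to $\CAT(0)$ spaces and related results, arXiv:2204.04317.

\bibitem{GT} N. Gigli and A. Tyulenev, Korevaar--Schoen's energy on strongly rectifiable spaces, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\bibitem{GS} M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, \emph{Publ. Math. IH\'ES} 76 (1992).

\bibitem{HW} B.-X. Han and Z. Wang, Lipschitz regularity of Sobolev maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces, arXiv:2610.39644.

\bibitem{HZZ} B.-X. Han, H.-C. Zhang and X.-P. Zhu, Lipschitz regularity of harmonic map heat flows from $\RCD$ spaces into $\CAT(0)$ spaces, arXiv:2608.03442.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

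\bibitem{Hi} P. Hitczenko, Domination inequality for martingale transforms of a Rademacher sequence, \emph{Israel J. Math.} 84 (1993).

\bibitem{Hy} M. Hyde, Quantitative harmonic approximations and Dorronsoro's Theorem in metric measure spaces, arXiv:2603.17590.

\bibitem{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012).

\bibitem{Ji} R. Jiang, Gradient estimate for solutions to Poisson equations in metric measure spaces, \emph{J. Funct. Anal.} 261 (2011).

\bibitem{Jo} P. W. Jones, Rectifiable sets and the traveling salesman problem, \emph{Invent. Math.} 102 (1990).

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994).

\bibitem{KS} N. J. Korevaar and R. M. Schoen, Sobolev spaces and harmonic maps for metric space targets, \emph{Comm. Anal. Geom.} 1 (1993).

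\bibitem{LS} U. Lang and T. Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, \emph{Int. Math. Res. Not.} (2005), no.~58.

\bibitem{MS} A. Mondino and D. Semola, Lipschitz continuity and Bochner--Eells--Sampson inequality for harmonic maps from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces, arXiv:2202.01590.

\bibitem{Mo} S. J. Montgomery-Smith, The distribution of Rademacher sums, \emph{Proc. Amer. Math. Soc.} 109 (1990).

\bibitem{Ra} T. Rajala, Local Poincar\'e inequalities from stable curvature conditions on metric spaces, \emph{Calc. Var. Partial Differential Equations} 44 (2012).

\bibitem{Sa} Y. Sakurai, Dirichlet problem for harmonic maps from strongly rectifiable spaces into regular balls in $\CAT(1)$ spaces, \emph{Ann. Global Anal. Geom.} 64 (2023).

\bibitem{St} K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature, \emph{Contemp. Math.} 338 (2003).

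\bibitem{ZZZ} H.-C. Zhang, X. Zhong and X.-P. Zhu, Quantitative gradient estimates for harmonic maps into singular spaces, \emph{Sci. China Math.} 62 (2019).

\bibitem{ZZ} H.-C. Zhang and X.-P. Zhu, Lipschitz continuity of harmonic maps between Alexandrov spaces, \emph{Invent. Math.} 211 (2018).

\end{thebibliography}

\end{document}
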